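# Exact Joint Distribution of the Eigenvalues of Scattering, Impedance and Admittance Matrices of Lossy Wave Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We derive the joint probability density function (PDF) of the complex eigenvalues of the normalized scattering, impedance and admittance matrices of a time-reversal symmetric chaotic cavity, for any number $N$ of ports and any uniform loss. The result follows from an exact map from singular values to eigenvalues, valid for every ensemble of complex symmetric matrices that is invariant under unitary congruence. The PDF is an $N$-fold integral of two explicit power series, weighted by the spherical transform of the reflection eigenvalues. For two ports we obtain the PDF in closed form, and we find the joint PDF of the eigenphases at every loss. We prove that loss weakens eigenphase repulsion monotonically but never removes it. We also show that at high loss the variance of the 2-port impedance eigenvalues exceeds the 1-port value by the factor $1/2+\pi/4$.

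## I A: Introduction:

The response of a chaotic enclosure to short waves is described statistically by Random Matrix Theory (RMT). A measurement also contains the system-specific response of the ports, which can be removed by normalizing with their radiation impedance [1, 2]. This leaves an impedance matrix $z$, an admittance matrix $y=z^{-1}$ and a scattering matrix $s=(z-1)(z+1)^{-1}$, whose statistics depend only on the loss.

Hemmady et al. [1] measured the complex eigenvalues of these matrices in a 2-port microwave cavity. They found that the two eigenphases of $s$ are anti-correlated, and that this effect weakens as loss is added. They compared their histograms with Monte Carlo calculations, and noted that no analytic formula was available for the joint PDF of the eigenphases at finite loss.

Exact multi-port theory has concentrated on the matrix elements of $s$ and on the reflection eigenvalues, that is, the eigenvalues of $ss^\dagger$ (see the review [3]). Brouwer and Beenakker [4] found the joint PDF of the reflection eigenvalues for two ports. Grabsch [5], building on Ref. [6], extended it to every even $N$. A lossy $s$ is not a normal matrix, however, so these results do not directly give its eigenvalues.

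Without time-reversal symmetry, Kieburg and Kösters [7] found the exact map from singular values to eigenvalues. Their use of the Schur decomposition does not carry over to symmetric matrices, for which only special ensembles have been solved. Killip and Kozhan [8] treated a single lost channel. For Gaussian matrices, the $2\times2$ case is in Ref. [9] and the mean density in Ref. [10]. Recently Xiao, Chen and Ryu [11] identified the Gaussian joint PDF, for every $N$, with a Calogero scattering state. The Gaussian ensemble describes a cavity only in the limit of infinite loss, and their derivation uses Gaussian integration by parts.

## I B: Extending the Eigenvalue Statistics to Arbitrary Loss and $N$ Ports.

Here we allow an arbitrary distribution of singular values. In the RMT model of a perfectly coupled cavity with time-reversal symmetry [3, 4],

$$s=U\,\mathrm{diag}(\sqrt{R_1},\dots,\sqrt{R_N})\,U^T, \tag{1}$$

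where $U$ is Haar distributed on $U(N)$ and independent of the reflection eigenvalues $R_j$. Uniform loss is measured by $\gamma=4\pi\alpha$, where $\alpha=k^2/(\Delta k_n^2Q)$ is the loss parameter of Ref. [1].

Let $V(x)=\prod_{i<j}(x_i-x_j)$ and $x_j=\gamma R_j/(1-R_j)$. For even $N$, the result of Ref. [5] reads

$$P(x)\propto|V(x)|\,e^{-\frac12\sum_jx_j}\int_{[0,\gamma]^{N/2}}V(t)^4\prod_{n=1}^{N/2}\Big[t_n(\gamma-t_n)e^{t_n}\prod_{j=1}^N(x_j+t_n)\Big]dt. \tag{2}$$

For odd $N$, the matrix $z$ is the leading block of the $(N+1)$-port impedance matrix at the same $\gamma$, so Eq. (2) fixes this case too. For $N=2$, Eq. (2) is the formula of Ref. [4]:

$$P(x_1,x_2)=\tfrac18|x_1-x_2|\,e^{-(x_1+x_2)/2}\,[M_0x_1x_2+M_1(x_1+x_2)+M_2], \tag{3}$$

$$M_j=\gamma^{-3}e^{-\gamma}\int_0^\gamma t^{j+1}(\gamma-t)e^t\,dt,\qquad 6M_0+6M_1+M_2=1.$$

Equations (1)–(3) are our only physical input.

Section II constructs the functions that enter the solution. Sub-section III A states the joint PDF for $N$ ports, and III B gives the closed form for two ports. Sub-section III C treats the eigenphases, and III D the eigenvalues of $z$ and $y$. The main technical issue, an integral over non-orthogonal eigenvectors, is resolved in Section IV. Section V is a summary.

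## II: Construction of the Spherical Transform and the Series $F_\xi$:

Let $D_\ell(X)$ be the leading $\ell\times\ell$ minor of a matrix $X$. For $\xi\in\mathbb C^N$ put

$$\xi_{ij}=\xi_i-\xi_j,\qquad \rho_j=\tfrac14(N+1-2j),\qquad q_\ell=\xi_{\ell,\ell+1}-\tfrac12\ \ (\ell<N),\qquad q_N=\xi_N-\rho_N.$$

With $R=\mathrm{diag}(R_j)$, the spherical function and the spherical transform of the ensemble are

$$\varphi_\xi(R)=\int_{O(N)}\prod_{\ell=1}^ND_\ell(ORO^T)^{q_\ell}\,dO,\qquad G(\xi)=\langle\varphi_\xi(R)\rangle. \tag{4}$$

We regard $\varphi_\xi$ as a function of the eigenvalues of its argument.

We call the region $|\lambda_1|>\dots>|\lambda_N|>0$ the chamber. Let $e_j$ be the unit vectors, and let $\mu$ run over non-negative integer combinations of the $e_i-e_j$ with $i<j$. In the chamber define $F_\xi(\lambda)=\sum_\mu a_\mu\prod_j\lambda_j^{-\mu_j}$, where $a_0=1$ and

$$(\mu\cdot\mu-2\mu\cdot\xi)\,a_\mu=-\frac12\sum_{i<j}\sum_{n\ge1}n\,a_{\mu-n(e_i-e_j)}. \tag{5}$$

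Coefficients with an index outside this set are zero. The Harish-Chandra series is

$$\Phi_\xi(\lambda)=\prod_j\lambda_j^{\xi_j-\rho_j}\prod_{i<j}(1-\lambda_j/\lambda_i)^{-1/2}F_\xi(\lambda). \tag{6}$$

We use three classical facts [12, 13, 14].

**(a)** The function $\varphi_\xi$ is entire and symmetric in $\xi$. It obeys $|\varphi_\xi|\le\varphi_{\mathrm{Re}\,\xi}$ and $\varphi_0\le1$, and it is convex in real $\xi$. It is a joint eigenfunction of the differential operators on positive real symmetric matrices that are invariant under $X\to AXA^T$, $A\in GL(N,\mathbb R)$. On functions of eigenvalues, these operators are generated by $N$ Sutherland operators with leading terms $\sum_j(\lambda_j\partial_j)^m$, $m=1,\dots,N$.

**(b)** Suppose that no $\xi_{ij}$ is an integer and that Eq. (5) has no vanishing denominator for any permutation $w\xi$ of $\xi$. Then the $N!$ series $\Phi_{w\xi}$ converge in the chamber and form a basis of the local holomorphic solutions of these eigenvalue equations.

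**(c)** Put $c(\xi)=c_0\prod_{i<j}\Gamma(\xi_{ij})/\Gamma(\xi_{ij}+\frac12)$, with $c_0=\pi^{-N/2}\prod_{j=1}^N\Gamma(j/2)$. If $G(i\nu)|c(i\nu)|^{-2}$ is integrable, the ordered $R_j$ have the PDF $g(R)V(R)\prod_jR_j^{-(N+1)/2}$, where

$$g(R)=\frac1{N!}\int_{\mathbb R^N}\frac{d\nu}{(2\pi)^N}\,\frac{G(i\nu)\,\varphi_{-i\nu}(R)}{c(i\nu)\,c(-i\nu)}. \tag{7}$$

## III: Results:

### III A: Joint PDF of the eigenvalues of $s$ for $N$ ports

Define

$$b(\xi)=\prod_{i<j}\frac{\Gamma(\xi_{ij}+\frac12)^2}{\Gamma(\xi_{ij})\,\Gamma(\xi_{ij}+1)}.$$

**Theorem 1.** *Let $s$ be given by Eq. (1), with any probability law for $R$ on $(0,\infty)^N$. In the chamber, put*

$$P_\epsilon(\lambda)=\frac{\Gamma\!\left(\frac{N+1}2\right)|V(\lambda)|}{\pi^{(N+1)/2}\prod_j|\lambda_j|^{(N+3)/2}}\int_{\mathbb R^N}\frac{d\nu}{(2\pi)^N}\,e^{-\epsilon\nu\cdot\nu}\,G(i\nu)\,b(i\nu)\prod_j|\lambda_j|^{-2i\nu_j}\,F_{-i\nu}(\lambda)\,F_{-i\nu}(\bar\lambda). \tag{8}$$

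*As $\epsilon\to0^+$, the measure $P_\epsilon(\lambda)\,d^2\lambda$ converges weakly to the law of the unordered set of eigenvalues of $s$. If $s$ has a PDF and $G(i\nu)$ is integrable, then $P_0$ is the joint PDF of the eigenvalues, ordered by modulus.*

The proof is in Section IV. The loss enters Eq. (8) only through $G$. For $N=1$ the formula is Mellin inversion. In general it is the time-reversal symmetric counterpart of the map of Ref. [7].

The theorem applies to the cavity at every $N$ and $\gamma$. For even $N$ we may set $\epsilon=0$, for the following reason. By Eq. (2), $g$ is $(\det R)^{(N+1)/2}$ times a smooth function of the matrix $R$ that vanishes to all orders at $\det(1-R)=0$. The invariant Laplacian preserves this class of integrable functions, and it multiplies $G(i\nu)$ by $-(\nu\cdot\nu+\rho\cdot\rho)$. Hence $G(i\nu)$ decays faster than any power. For odd $N$ we use the limit $\epsilon\to0^+$.

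### III B: Closed form for two ports

In this sub-section and the next, the two eigenvalues are labeled at random. Put

$$L_0=(1-|\lambda_1|^2)(1-|\lambda_2|^2),\qquad L_1=|1-\lambda_1\bar\lambda_2|^2,\qquad L_2=1-|\lambda_1\lambda_2|^2.$$

With $w_\pm=\frac12(L_0^{-1}\pm L_1^{-1})$ and the modified Bessel function $K_0$, define

$$J_n=(-\partial_p)^n\big[e^{-pw_+}K_0(pw_-)\big]\Big|_{p=\gamma L_2/2}.$$

**Theorem 2.** *For $N=2$, $\gamma>0$ and $|\lambda_{1,2}|<1$,*

$$P(\lambda_1,\lambda_2)=\frac{\gamma^3e^{\gamma/2}|\lambda_1-\lambda_2|^2}{16\pi^2\sqrt{L_0L_1}}\Big[(M_2-\gamma M_1)J_2+\gamma\big(M_1L_2+\gamma M_0|\lambda_1\lambda_2|^2\big)J_3\Big]. \tag{9}$$

*Proof.* Write $s_{11},s_{22}=s_0\pm(u+v)/2$ and $s_{12}=(u-v)/2i$. The Lebesgue measure is $ds=d^2s_0\,d^2u\,d^2v$, and $\lambda_{1,2}=s_0\pm\sqrt{uv}$. Put $|u/v|=e^{2t}$ and integrate over the phase of $u/v$. If $f(s)$ is the PDF of $s$, this gives

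$$P(\lambda_1,\lambda_2)=\frac\pi4|\lambda_1-\lambda_2|^2\int_{-\infty}^\infty f\,dt.$$

Since $\mathrm{tr}\,ss^\dagger=|\lambda_1|^2+|\lambda_2|^2+|\lambda_1-\lambda_2|^2\sinh^2t$, we have

$$1/w:=\det(1-ss^\dagger)=L_0-|\lambda_1-\lambda_2|^2\sinh^2t,$$

$$x_1+x_2=\gamma(L_2w-1),\qquad x_1x_2=\gamma^2|\lambda_1\lambda_2|^2w.$$

The function $f$ is the PDF of the ordered pair $R_1>R_2$ divided by $\pi^3(R_1-R_2)$; see Eq. (21). Equation (3) therefore gives

$$f=\frac{\gamma^3e^{\gamma/2}}{4\pi^3}\,w^3e^{-\gamma L_2w/2}\Big[M_2-\gamma M_1+\gamma w\big(M_1L_2+\gamma M_0|\lambda_1\lambda_2|^2\big)\Big].$$

Because $L_1=L_0+|\lambda_1-\lambda_2|^2$, the two signs of $t$ together contribute the measure

$$\frac{dw}{w\sqrt{L_0L_1}\,\sqrt{(w-L_0^{-1})(w-L_1^{-1})}},\qquad w>L_0^{-1}.$$

Substituting $w=w_++w_-\cosh t'$ and using $K_0(a)=\int_0^\infty e^{-a\cosh t'}dt'$ yields Eq. (9). ∎

The ensemble is invariant under $s\to e^{i\psi}s$. Hence the phase of a single eigenvalue is uniform and independent of its modulus, as observed in Ref. [1]. This independence does not extend to the pair: at equal phases, Eq. (9) vanishes only if the moduli are also equal. Near that point it behaves as $|\lambda_1-\lambda_2|^2\ln(1/|\lambda_1-\lambda_2|)$, like the Gaussian result [9].

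### III C: Joint PDF of the eigenphases and its evolution with loss

Following Ref. [1], we replace the eigenphases $\phi_1,\phi_2$ by $\kappa_2=\phi_2$ and $\kappa_1=[(\phi_1-\phi_2)\bmod2\pi]-\pi$. Phase invariance gives $P(\kappa_1,\kappa_2)=P(\kappa_1)/2\pi$. Coincident phases correspond to $|\kappa_1|=\pi$.

For $R_1>R_2$ put $k=(\sqrt{R_1}-\sqrt{R_2})/(\sqrt{R_1}+\sqrt{R_2})$ and $k'^2=1-k^2$. Let $K(k)$ and $E(k)$ be the complete elliptic integrals of modulus $k$.

**Theorem 3.** *Given the reflection eigenvalues,*

$$P(\kappa_1|k)=\frac{E(k)-k'^2K(k)\sin^2(\kappa_1/2)}{2\pi\sqrt{1-k'^2\sin^2(\kappa_1/2)}}. \tag{10}$$

*At loss $\gamma$,*

$$P(\kappa_1)=\int_0^\infty\!d\tau\int_0^1\!d\eta\;\eta\,\tau^2e^{-\tau}\big[M_0\tau^2(1-\eta^2)+2M_1\tau+M_2\big]\,P(\kappa_1|k), \tag{11}$$

*where $k\in(0,1)$ is determined by*

$$\frac{2k}{1+k^2}=\frac{\gamma\eta}{\gamma+\tau(1-\eta^2)}. \tag{12}$$

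*Proof.* The matrix $s$ is similar to $U^TU\,\mathrm{diag}(\sqrt{R_j})$. The symmetric unitary factor can be written as

$$U^TU=e^{i\psi}\begin{pmatrix}a_1+ia_2&ia_3\\ ia_3&a_1-ia_2\end{pmatrix},$$

with $(a_1,a_2,a_3)$ uniform on the unit sphere. Put $k=\tanh\zeta$ and $\lambda_{1,2}=(R_1R_2)^{1/4}e^{i\psi\pm(\chi+i\theta)}$. Taking the trace gives

$$\cosh(\chi+i\theta)=a_1\cosh\zeta+ia_2\sinh\zeta. \tag{13}$$

These are elliptic coordinates, with $0<\chi<\zeta$ and $|\theta|<\pi$. In them the measure $da_1da_2/(2\pi\sqrt{1-a_1^2-a_2^2})$ becomes

$$\frac{(\sinh^2\chi+\sin^2\theta)\,d\chi\,d\theta}{2\pi\sqrt{(\sinh^2\zeta-\sinh^2\chi)(\cosh^2\zeta-\cos^2\theta)}}.$$

With $\sinh\chi=\sinh\zeta\cos t$ we find

$$\int_0^\zeta\frac{(\sinh^2\chi+\sin^2\theta)\,d\chi}{\sqrt{\sinh^2\zeta-\sinh^2\chi}}=E(k)\cosh\zeta-\frac{K(k)\cos^2\theta}{\cosh\zeta}.$$

The phase difference is $2\theta$, so $\cos^2\theta=\sin^2(\kappa_1/2)$. The Jacobian $1/2$ cancels against the double covering of the circle, which proves Eq. (10).

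Finally, put $x_{1,2}=\tau(1\pm\eta)$ in Eq. (3). This gives the weight in Eq. (11), and both sides of Eq. (12) equal $(R_1-R_2)/(R_1+R_2)$. ∎

The normalization of Eq. (10) is Legendre's relation. At $k=0$ it reduces to the lossless law $\frac14\cos(\kappa_1/2)$.

Loss fills in the zero at coincident phases linearly. Indeed $P(\pi|k)=k/8+O(k^3)$. As $\gamma\to0$, the $M_0$ term dominates and $k/\gamma\to\eta/[2\tau(1-\eta^2)]$, which has mean $1/6$. Dominated convergence then gives

$$P(\kappa_1=\pm\pi)=\gamma/48+o(\gamma).$$

The broadening of the histograms seen in Ref. [1] holds in a strong form.

**Theorem 4.** *For $0\le\gamma<\gamma'\le\infty$, the two ensembles can be realized on one probability space so that $|\kappa_1(\gamma)|<|\kappa_1(\gamma')|$ almost surely. With $\phi_{1,2}\in(-\pi,\pi)$, the correlation coefficient $\langle\phi_1\phi_2\rangle/\langle\phi_1^2\rangle$ increases strictly with loss, from $1-12/\pi^2\approx-0.216$ to a strictly negative limit. The probability that the eigenphases lie within $\pi/2$ of each other rises from $1-1/\sqrt2$ to $1/3$.*

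*Proof.* We first show that $|\kappa_1|$ increases with $k$ at fixed $U$. By Eq. (13),

$$\frac{a_1^2\cosh^2\zeta}{\cos^2\theta}-\frac{a_2^2\sinh^2\zeta}{\sin^2\theta}=1.$$

The left side decreases with $\cos^2\theta$. Its derivative with respect to $\cosh^2\zeta$ is $\cosh^2\chi/\cosh^2\zeta-\sinh^2\chi/\sinh^2\zeta$, which is positive because $\chi<\zeta$. So $\cos^2\theta$, and hence $|\kappa_1|$, increases strictly with $k$.

We next show that $k$ can be made to increase with $\gamma$. The weight in Eq. (11) is a mixture of three laws, labeled $j=0,1,2$, with probabilities $6M_0$, $6M_1$, $M_2$. Given $j$, the variable $\tau$ is a sum of $5-j$ independent unit exponentials. The variable $\eta$ is independent of $\tau$, with PDF $4\eta(1-\eta^2)$ for $j=0$ and $2\eta$ otherwise. Thus raising $j$ lowers $\tau$ and raises $\eta$ stochastically.

The ratios $M_1/M_0$ and $M_2/M_1$ are means of $t$ under weights proportional to $(\gamma-t)_+$ times a fixed function. They increase with $\gamma$, because $(\gamma'-t)_+/(\gamma-t)_+$ increases with $t$. So $j$ is stochastically increasing in $\gamma$, and we can couple the ensembles with $\tau'\le\tau$ and $\eta'\ge\eta$.

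The right side of Eq. (12) increases strictly with $\gamma$, increases with $\eta$, and decreases with $\tau$. This proves the first claim. The endpoints are included, with $k=0$ at $\gamma=0$, and with $j=2$ and $2k/(1+k^2)=\eta$ at $\gamma=\infty$.

Averaging over the uniform variable $\kappa_2$ gives

$$\frac{\langle\phi_1\phi_2\rangle}{\langle\phi_1^2\rangle}=\frac{3\langle\kappa_1^2\rangle}{2\pi^2}-\frac12.$$

This vanishes for the uniform law, which is the limit $k\to1$ of Eq. (10). Since $k<1$ almost surely even at $\gamma=\infty$, the coefficient stays negative. Its lossless value follows from the law $\frac14\cos(\kappa_1/2)$, as does the probability $1-1/\sqrt2$.

As $\gamma\to\infty$, Eq. (3) shows that $\sqrt\gamma\,s$ becomes Gaussian, with

$$\gamma\,(|u|^2,|v|^2,|s_0|^2)\to(2X_1,2X_2,X_3) \tag{14}$$

in law, where the $X_i$ are independent unit exponentials. The eigenphases lie within $\pi/2$ exactly when $|\lambda_1-\lambda_2|<|\lambda_1+\lambda_2|$, that is, when $|uv|<|s_0|^2$. The limiting probability is

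$$\big\langle e^{-2\sqrt{X_1X_2}}\big\rangle=\int_0^\infty\!\!\int_0^\infty4aa'\,e^{-(a+a')^2}da\,da'=\frac13.\qquad∎$$

### III D: Eigenvalues of $z$ and $y$

The eigenvalues of $z$ are $\lambda^z_j=(1+\lambda_j)/(1-\lambda_j)$. Their joint PDF is Eq. (8) or Eq. (9) multiplied by $\prod_j4|1+\lambda_j^z|^{-4}$. The eigenvalues of $y$ have the same joint PDF, since $s\to-s$ exchanges $z$ and $y$.

Expand $\lambda^z-1=2\sum_{n\ge1}\lambda^n$ and average over the uniform phase. For a randomly chosen eigenvalue, at any $N$ and $\gamma$,

$$\sigma^2_{\mathrm{Re}\,\lambda^z}=\sigma^2_{\mathrm{Im}\,\lambda^z}=2\Big\langle\frac{|\lambda|^2}{1-|\lambda|^2}\Big\rangle.$$

For $N=2$ we have $\langle|\lambda|^2\rangle=\langle|s_0|^2+|uv|\rangle$, and Eq. (14) gives $\gamma\langle|\lambda|^2\rangle\to1+\pi/2$. The limit may be taken under the average because $\gamma|\lambda|^2/(1-|\lambda|^2)\le\max_jx_j$, which is uniformly integrable by Eq. (3). Therefore

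$$\sigma^2\sim\Big(\frac12+\frac\pi4\Big)\frac1{\pi\alpha}\qquad(\alpha\to\infty). \tag{15}$$

Reference [1] assumed that the 1-port relation $\sigma^2=1/(\pi\alpha)$ also holds for 2-port eigenvalues. In the RMT model it holds for the diagonal elements of $z$, while the eigenvalue variance is asymptotically about 29% larger. The ratio $\gamma/\alpha=12.5\pm0.1$ fitted in Ref. [1] is nevertheless close to $4\pi$. We have not reanalyzed those data and draw no conclusion about the fitted values.

## IV: Integration over the Non-Orthogonal Eigenvectors

We now prove Theorem 1. The use of the spherical transform follows Ref. [7]. The relation between complex and real spherical functions in Step 3 is in the spirit of Flensted-Jensen [15]. Treating $s$ and $\bar s$ as independent variables to obtain integrable differential equations is also the starting point of Ref. [11]. The nested integrals of Step 1 are of the type studied by Neretin [16].

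**Step 1: Coordinates.** A symmetric matrix with distinct eigenvalues is $s=h\,\mathrm{diag}(\lambda)h^T$ with $h\in O(N,\mathbb C)$. The real Jacobian is proportional to $|V(\lambda)|^2$. Thus $ds=\prod_{i\le j}d^2s_{ij}$ factorizes as

$$ds=2^{-N(N-1)/2}\,|V(\lambda)|^2\,\frac{d^2\lambda}{N!}\,dm_\lambda(s), \tag{16}$$

where $m_\lambda$ is the image of a suitably normalized Haar measure on $O(N,\mathbb C)$.

Let $s'$ be the leading block of size $N-1$, with eigenvalues $\omega_i$. In its eigenbasis, the off-diagonal entries $u_i$ of the last column and the corner entry satisfy

$$u_i^2=-\frac{\prod_j(\omega_i-\lambda_j)}{\prod_{l\ne i}(\omega_i-\omega_l)},\qquad s_{NN}=\sum_j\lambda_j-\sum_i\omega_i.$$

The complex Jacobian from $\lambda$ to $(u_i^2,s_{NN})$ is $\pm V(\lambda)/V(\omega)$, a Cauchy-type determinant [16]. Also, $d^2u$ pushes forward to $d^2(u^2)/(2|u^2|)$. Comparing Eq. (16) for sizes $N$ and $N-1$ gives, for almost every $\lambda$ and every $f\ge0$,

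$$\int f(s')\,dm_\lambda(s)=\int\frac{d^2\omega}{(N-1)!}\,\frac{|V(\omega)|^2}{\prod_{i,j}|\omega_i-\lambda_j|}\int f\,dm_\omega. \tag{17}$$

**Step 2: Convergence.** Let $W_\xi(s)=\prod_{\ell=1}^N|D_\ell(s)|^{2q_\ell}$. Let $\Omega$ be the set where all $|\mathrm{Re}\,\xi_{ij}|<\delta$, for a sufficiently small $\delta=\delta(N)<1/2$.

*Claim: for $\xi\in\Omega$, $W_\xi$ is integrable over all matrices whose spectrum lies in a given compact subset of $\mathbb C\setminus\{0\}$.*

We may take $\xi$ real. Iterating Eq. (17) gives an integral over the eigenvalues of all leading blocks, with $\ell$ variables at level $\ell$. Its integrand is a product of powers of moduli of linear functions.

Such a product is locally integrable if, along every intersection of the hyperplanes involved, its order of vanishing plus the real codimension is positive. This power-counting criterion follows by blowing up the intersections [17]. Variables near infinity are first inverted. The count is additive over clusters of coinciding variables.

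Consider a cluster with $n_\ell$ variables from level $\ell$, and put $|n|=\sum_\ell n_\ell$. With $n_0=n_{N+1}=0$, define

$$B(n)=\sum_\ell n_\ell^2-\sum_\ell n_\ell n_{\ell+1}=\frac12\sum_{\ell=0}^N(n_\ell-n_{\ell+1})^2.$$

This is an integer, at least $1$ for $n\ne0$ and at least $2$ if some $n_\ell\ge2$. The counts are:

| Cluster collapses to | Order plus real codimension |
|---|---|
| a nonzero finite point ($\lvert n\rvert\ge2$) | $B(n)+\lvert n\rvert-2$ |
| zero ($n_N=0$) | $B(n)+2\sum_\ell n_\ell\,\xi_{\ell,\ell+1}$ |
| infinity ($n_N=0$) | $B(n)-2\sum_\ell n_\ell\,\xi_{\ell,\ell+1}$ |

In the first two rows, the Vandermonde factors contribute $\sum n_\ell(n_\ell-1)$ and the denominators contribute $-\sum n_\ell n_{\ell+1}$. At zero, the minors add $\sum2q_\ell n_\ell$.

For the last row, scale the cluster by a large factor. The Vandermonde factors have degree $\sum_\ell n_\ell(2\ell-n_\ell-1)$, and the denominators have degree $\sum_\ell[(\ell+1)n_\ell+\ell n_{\ell+1}-n_\ell n_{\ell+1}]$. Including the minors and the volume element, the total degree is minus the listed count.

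There are finitely many clusters, so all counts are positive for small $\delta$. This proves the claim.

**Step 3: Replacing the spherical function by minors.** For invertible $s$ and $\xi\in\Omega$,

$$\int_{U(N)}W_\xi(UsU^T)\,dU=Z(\xi)\,\varphi_\xi(ss^\dagger),\qquad Z(\xi)=\int_{U(N)}W_\xi(UU^T)\,dU. \tag{18}$$

To prove this, first let the $q_\ell$ be non-negative integers. Then $\prod_\ell D_\ell^{q_\ell}$ lies in an irreducible $U(N)$-module of polynomials. The reproducing kernel of this module, evaluated at $(s,s)$, is a multiple of $\varphi_\xi(ss^\dagger)$ [13, Ch. XI]. Schur orthogonality gives Eq. (18).

By homogeneity we may assume $\|s\|\le1$. Both sides are then bounded and holomorphic for $\mathrm{Re}\,q_\ell>0$, so Carlson's theorem extends the identity to that region.

For a lower triangular matrix $T$,

$$W_\xi(TsT^T)=W_\xi(TT^T)\,W_\xi(s). \tag{19}$$

By Step 2, $A\mapsto W_\xi(AsA^T)$ is locally integrable on $GL(N,\mathbb C)$. Writing $A=TU$ and using Eq. (19), we see that the integrals in Eq. (18) converge absolutely for $\xi\in\Omega$. They also converge for larger $\mathrm{Re}\,q_\ell$, since the minors are bounded. Analytic continuation proves Eq. (18).

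Now integrate Eq. (18) against $m_\lambda$, for real $\xi\in\Omega$. Almost every $U$ factors as $Th$ with $h\in O(N,\mathbb C)$, by Cholesky factorization of $UU^T$. By Eq. (19) and the invariance of $m_\lambda$, the left side gives $Z(\xi)\int W_\xi\,dm_\lambda$. Since $0<Z(\xi)<\infty$,

$$\Psi_\xi(\lambda):=\int\varphi_\xi(ss^\dagger)\,dm_\lambda(s)=\int W_\xi\,dm_\lambda.$$

By Step 2 and fact (a), the first integral defines a locally integrable function of distinct nonzero $\lambda_j$. It is symmetric and holomorphic in $\xi$ throughout $\Omega$.

**Step 4: Series expansion.** For positive real symmetric $X$ and $Y$, the function $\varphi_\xi(XY)$ satisfies the eigenvalue equations of fact (a) in $X$ and in $Y$ separately. The invertible symmetric matrices form a connected set, on which $s\bar s=ss^\dagger$ has positive spectrum. We can therefore continue analytically to $X=s$, $Y=\bar s$.

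The holomorphic and antiholomorphic operators commute with $O(N,\mathbb C)$. So $\Psi_\xi$ satisfies the Sutherland equations in both $\lambda$ and $\bar\lambda$, as a distribution. Their leading symbols have no common nonzero root. The system is thus elliptic, and $\Psi_\xi$ is real analytic.

Take $\xi\in\Omega$ with distinct components. For small $\delta$, no denominator in Eq. (5) vanishes. By fact (b), $\Psi_\xi$ is a combination of the products $\Phi_{w\xi}(\lambda)\Phi_{w'\xi}(\bar\lambda)$ in the chamber. It is single valued when any $\lambda_j$ circles the origin, which forces $w=w'$. Symmetry in $\xi$ then gives

$$\Psi_\xi(\lambda)=\sum_wC_N(w\xi)\,\Phi_{w\xi}(\lambda)\,\Phi_{w\xi}(\bar\lambda). \tag{20}$$

The products are linearly independent, so $C_N$ is holomorphic on this connected set of $\xi$.

**Step 5: The coefficient.** We show that $C_N(\xi)=\prod_{i<j}I(\xi_{ij})$, where $I$ is the complex beta integral [16]

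$$I(a)=\int_{\mathbb C}\frac{|\tau|^{2a-2}}{|1-\tau|}\,d^2\tau=\pi\,\frac{\Gamma(a)\,\Gamma(\frac12-a)}{\Gamma(1-a)\,\Gamma(\frac12+a)},\qquad0<a<\tfrac12,$$

continued meromorphically. It suffices to take $\xi\in\Omega$ real and strictly decreasing. Clearly $C_1=1$.

Let $\lambda'$ and $\xi'$ denote the first $N-1$ components. Put $W'=\prod_{\ell<N}|D_\ell|^{2q_\ell}$ and $\mathcal Y(\omega)=\int W'dm_\omega$. Then

$$\mathcal Y(\omega)=\prod_i|\omega_i|^{-2q_N-1/2}\,\Psi_{\xi'}(\omega).$$

We compute the limit of $\Psi_\xi\prod_j|\lambda_j|^{-2q_N}$ as $\lambda_N\to0$ in two ways.

In Eq. (20), only permutations fixing $N$ survive. By Eqs. (5) and (6), the limit is

$$\prod_{j<N}|\lambda_j|^{-2q_N-1/2}\sum_{w\in S_{N-1}}C_N(w\xi',\xi_N)\,\Phi_{w\xi'}(\lambda')\,\Phi_{w\xi'}(\bar\lambda').$$

Alternatively, use Eq. (17) with $f=W'$, and average $\lambda_N$ over a shrinking disc about zero. The disc average of $|\omega-\lambda_N|^{-1}$ is at most $4/|\omega|$. Partial fractions therefore bound the average of $\prod_i|\omega_i-\lambda_N|^{-1}$ by

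$$4\sum_i|\omega_i|^{-1}\prod_{l\ne i}|\omega_i-\omega_l|^{-1}.$$

With any term of this bound inserted, the counts of Step 2 remain positive:

- At a nonzero point, including one of the fixed $\lambda_j$, the count changes only if $n_{N-1}\ge2$. It then drops by at most $n_{N-1}-1$, and so is at least $B(n)-1\ge1$.
- At zero it drops by at most $n_{N-1}$. Here $B(n)-n_{N-1}=B(n_1,\dots,n_{N-1},1)-1\ge0$, and $\sum_\ell n_\ell\xi_{\ell,\ell+1}>0$.
- At infinity the bound decays at least as fast as the factor it replaces.

By dominated convergence, we may set $\lambda_N=0$ in Eq. (17).

Now let $\Lambda=\mathrm{diag}(\lambda')$, and parametrize $\omega$ as the spectrum of $\Lambda(1-vv^T)$ with $v\in\mathbb C^{N-1}$. Then

$$v_j^2=\frac{\prod_i(\lambda_j-\omega_i)}{\lambda_j\prod_{l\ne j}(\lambda_j-\lambda_l)},\qquad1-v^Tv=\frac{\prod_i\omega_i}{\prod_j\lambda_j},$$

with all indices below $N$. The Cauchy determinant gives the Jacobian $\pm V(\omega)/[V(\lambda')\prod_j\lambda_j]$ from $\omega$ to $(v_j^2)$. The limit becomes

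$$2^{N-1}\int\frac{d^2v}{|1-v^Tv|}\int_{O(N-1,\mathbb C)}W'(hA_v\Lambda A_vh^T)\,dh,$$

where $A_v=1-(1-\sqrt{1-v^Tv})\,vv^T/v^Tv$ is a symmetric square root of $1-vv^T$.

Since $hA_v=A_{hv}h$, the substitution $v\to h^{-1}v$ changes the argument of $W'$ to $A_vh\Lambda h^TA_v$. Factor $A_v$ into a lower triangular and a complex orthogonal matrix, and use Eq. (19). The inner integral becomes $W'(1-vv^T)\,\mathcal Y(\lambda')$.

Finally, substitute $D_\ell(1-vv^T)=1-v_1^2-\dots-v_\ell^2=\tau_1\cdots\tau_\ell$. The variable $\tau_j$ appears with the factor $|1-\tau_j|^{-1}$ and with the power

$$(N-1-j)-1+2\sum_{\ell=j}^{N-1}q_\ell=2\xi_{jN}-2.$$

The limit is therefore $\mathcal Y(\lambda')\prod_{j<N}I(\xi_{jN})$. Comparing the two evaluations gives $C_N(\xi)=C_{N-1}(\xi')\prod_{j<N}I(\xi_{jN})$, as required.

**Step 6: Inversion.** Let $R$ diffuse for a time $\epsilon$ under the invariant Laplacian. This multiplies $G(i\nu)$ by $e^{-\epsilon(\nu\cdot\nu+\rho\cdot\rho)}$, so Eq. (7) applies to the new law.

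In the coordinates of Eq. (1), with ordered $R_j$ and normalized $dU$,

$$ds=\mathcal A\,V(R)\,dR\,dU,\qquad\mathcal A=\frac{\pi^{N(N+1)/2}\,2^{-N(N-1)/2}}{c_0\prod_{j=1}^N\Gamma(\frac{j+1}2)}. \tag{21}$$

The constant follows by integrating $e^{-\mathrm{tr}\,ss^\dagger}$ with the Laguerre–Selberg integral. Thus $s$ has the PDF $g\,|\det s|^{-(N+1)}/\mathcal A$. By Eq. (16), the eigenvalue PDF in the chamber is

$$2^{-N(N-1)/2}\mathcal A^{-1}\,|V(\lambda)|^2\prod_j|\lambda_j|^{-(N+1)}\int g\,dm_\lambda.$$

Insert Eq. (7). The two integrals may be exchanged, because $|\varphi_{-i\nu}|\le\varphi_0$ and $\Psi_0<\infty$ almost everywhere. Then insert Eq. (20) and use

$$\frac{C_N(-\xi)}{c(\xi)\,c(-\xi)}=\frac{\pi^{N(N-1)/2}}{c_0^2}\,b(\xi).$$

Each of the $N!$ resulting terms is absolutely integrable. First, $|b(i\nu)|=\prod_{i<j}|\tanh\pi\nu_{ij}|\le1$. Second, the denominators in Eq. (5) have modulus at least $\mu\cdot\mu$ for imaginary $\xi$. For any $t_1>\dots>t_N>0$, the sum $\sum_{i<j}\sum_nn(t_j/t_i)^n$ is finite, so induction gives $|a_\mu|\le C_t\prod_jt_j^{\mu_j}$ uniformly in $\nu$. Taking $t_j=|\lambda_j|^{1/2}$ shows that $F_{-i\nu}$ is bounded uniformly in $\nu$, and locally uniformly in the chamber.

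The $N!$ terms are equal by symmetry in $\nu$. By Eq. (6), their sum is $e^{-\epsilon\rho\cdot\rho}P_\epsilon(\lambda)$.

As $\epsilon\to0$, the diffused $R$ converges in law to the original one, and so do $s$ and its eigenvalues. This proves the first statement of Theorem 1. If $G(i\nu)$ is integrable, the bounds above give $P_\epsilon\to P_0$ locally uniformly in the chamber. If $s$ has a PDF, the complement of the chamber has probability zero. This proves the second statement. ∎

## V: Summary:

Equation (8) gives the joint distribution of all complex eigenvalues of any symmetric matrix ensemble that is invariant under unitary congruence. It extends the exact solution of the Gaussian ensemble [11] to arbitrary singular-value statistics. Combined with Eq. (2), it determines the eigenvalue statistics of $s$, $z$ and $y$ at every loss and for every number of ports.

For two ports, Eqs. (9)–(12) replace the Monte Carlo curves of Ref. [1] by explicit formulas, including the eigenphase law left open there. Loss reduces eigenphase repulsion monotonically. Even at infinite loss, the eigenphases lie within $\pi/2$ of each other with probability $1/3$, compared with $1/2$ for independent phases.

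For $N>2$ the result is an integral representation and not a closed form, and for odd $N$ the transform $G$ must be computed from the $(N+1)$-port ensemble. The statements about cavities assume the RMT model of Section I B. No new measurements or simulations are reported.
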